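\documentclass[11pt, a4paper]{article}

\usepackage[english]{babel}
\usepackage{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{conj}{Conjecture}
\newtheorem{problem}{Problem}

\newcommand{\fasd}{{\rm fasd}}
\newcommand{\fas}{{\rm fas}}
\newcommand{\dmin}{\Delta_{\min}}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim~#1:}}
\newenvironment{cproof}[1]{\begin{proof}[Proof of Claim #1]\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\title{Feedback Arc Set Decompositions in Oriented Graphs\\ with Small In- or Out-Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a digraph $D$, let $\fasd(D)$ be the largest number of feedback arc sets into which its arcs can be partitioned. Gutin, Nielsen, Yeo and Zhou proved that $\fasd(D)\ge 3$ for all oriented graphs $D$ of maximum degree at most 4. We replace the bound on the degree by a bound on just one side of each vertex, the other side being unrestricted. Let $\dmin(D)=\max_v\min\{d^+(v),d^-(v)\}$. For oriented graphs $D$ we prove the following: (i) If all out-degrees are at most 2, then $\fasd(D)\ge 3$; (ii) If $\dmin(D)\le 2$ and the vertices on directed triangles, if there are any, have degree at most 5, then $\fasd(D)\ge 3$; (iii) For every $g$, some $D$ of directed girth at least $g$ has $\dmin(D)=3$ and $\fasd(D)=2$. Thus, for every $g\ge 4$, directed girth at least $g$ together with $\dmin\le k$ guarantees three disjoint feedback arc sets exactly when $k\le 2$. Whether the condition on triangles can be dropped from (ii) is left open.
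\end{abstract}

\section{Introduction}

We follow the digraph terminology of \cite{BJG}. A {\em feedback arc set} (FAS) of a digraph $D=(V(D),A(D))$ is a set of arcs that meets every directed cycle. The least size of an FAS is $\fas(D)$, and if the arcs carry nonnegative weights of total $w(D)$, the least weight of an FAS is $\fas_w(D)$. The largest number of FASs into which $A(D)$ can be partitioned is $\fasd(D)$; it is infinite if $D$ is acyclic. Clearly $\fas_w(D)\le w(D)/\fasd(D)$. Also $2\le \fasd(D)\le g(D)$, where the {\em directed girth} $g(D)$ is the length of a shortest directed cycle. Woodall \cite{Woo} conjectured that $\fasd(D)=g(D)$ for planar digraphs. We consider {\em oriented graphs} ({\em orgraphs}), that is, digraphs with $g(D)\ge 3$, and ask when the trivial lower bound 2 can be raised to 3.

Earlier work on this question restricts the maximum degree $\Delta(D)$, where the degree of a vertex $v$ is $d(v)=d^+(v)+d^-(v)$. Improving on Berger and Shor \cite{BS}, Hanauer, Brandenburg and Auer \cite{HBA} showed that $\fas(D)\le |A(D)|/3$ for orgraphs with $\Delta(D)\le 4$. Gutin, Lei, Yeo and Zhou \cite{GLYZ} extended this to $\Delta(D)\le 5$ and showed that it fails for $\Delta(D)=6$. The closest work to ours is that of Gutin, Nielsen, Yeo and Zhou \cite{GNYZ}. Their main theorem states that $\fasd(D)\ge 3$ for every orgraph with $\Delta(D)\le 4$, and they conjectured the same for $\Delta(D)\le 5$. They also constructed orgraphs of arbitrarily large directed girth with $\Delta(D)=1362$ and $\fasd(D)=2$.

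We show that the degrees need not be bounded at all. The relevant parameter is
\[
\dmin(D)=\max_{v\in V(D)}\min\{d^+(v),d^-(v)\}.
\]
Orgraphs with $\dmin(D)\le 2$ include those with $\Delta(D)\le 5$, but they can also have a quadratic number of arcs.

In Section~\ref{sec:main}, we prove that $\fasd(D)\ge 3$ for every orgraph with $\dmin(D)\le 2$ that satisfies a condition on its directed triangles (Theorem~\ref{thm:main}). The condition holds automatically if the maximum out-degree $\Delta^+(D)$ or the maximum in-degree $\Delta^-(D)$ is at most 2, and also if $g(D)\ge 4$. It holds if $\Delta(D)\le 5$ as well, so the theorem and the conjecture of \cite{GNYZ} are special cases.

In Section~\ref{sec:upper}, we show that the value 2 cannot be increased, however large the girth is: for every $g$ there is an orgraph with $g(D)\ge g$, $\dmin(D)=3$ and $\fasd(D)=2$ (Theorem~\ref{thm:girth}). Section~\ref{sec:conclusion} discusses what remains open. Table~\ref{tab} summarizes the results.

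\begin{table}[h]
\centering
\begin{tabular}{|l||c|c|}\hline
Class of orgraphs & $\fasd\ge 3$ always holds & $\fasd=2$ occurs\\ \hline\hline
$\Delta^+\le k$ & $k\le 2$ & $k\ge 3$\\ \hline
$\dmin\le k$, girth at least $g$ (any fixed $g\ge 4$) & $k\le 2$ & $k\ge 3$\\ \hline
$\dmin\le 2$, degrees on triangles at most $k$ & $k\le 5$ & no example known\\ \hline
\end{tabular}
\caption{Conditions that guarantee three disjoint feedback arc sets.}\label{tab}
\end{table}

We need some {\bf further terminology and notation}. Cycles and paths are directed unless we say otherwise. For $F\subseteq A(D)$, we write $d^+_F(v)$, $d^-_F(v)$ and $d_F(v)$ for the degrees of $v$ in $(V(D),F)$. The {\em components} and {\em circuits} of $F$ are the components and cycles of the underlying undirected graph of $(V(D),F)$. A cycle of $D$ is {\em heavy} for $F$ if exactly one of its arcs is not in $F$. A {\em transit vertex} of $F$ is a vertex $v$ with $d_F^+(v)=d_F^-(v)=1$. The {\em converse} of $D$ is obtained by reversing every arc.

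\section{Proving $\fasd(D)\ge 3$ for in- or out-degree at most two}\label{sec:main}

As in \cite{GNYZ}, we work with triples of orderings of $V(D)$. An arc is {\em forward} in an ordering if its tail precedes its head, and {\em backward} otherwise. We call a triple {\em good} if every arc is backward in at most one of its orderings (\cite{GNYZ} asks for exactly one). The backward arcs of an ordering form an FAS, and every FAS contains the backward arcs of some ordering. Hence $D$ has a good triple if and only if $\fasd(D)\ge 3$.

A partition $(X,Y)$ of $V(D)$, in which a part may be empty, is {\em admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $d^-(x)\le 2$ for all $x\in X$ and $d^+(y)\le 2$ for all $y\in Y$, and
\item\label{A2} whenever a 3-cycle has exactly two vertices in one of the parts, these two vertices have degree at most 5.
\end{enumerate}
Our main result is as follows.

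\begin{thm}\label{thm:main}
If an orgraph $D$ has an admissible partition, then $A(D)$ can be partitioned into 3 feedback arc sets.
\end{thm}

A partition satisfying \ref{A1} exists exactly when $\dmin(D)\le 2$, and \ref{A2} is vacuous if one part is empty. This gives the next statement.

\begin{cor}\label{cor:main}
An orgraph $D$ satisfies $\fasd(D)\ge 3$, and so $\fas_w(D)\le w(D)/3$ for all nonnegative weights, in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $\Delta^+(D)\le 2$ or $\Delta^-(D)\le 2$;
\item $\dmin(D)\le 2$ and $g(D)\ge 4$;
\item $\dmin(D)\le 2$ and every vertex on a 3-cycle has degree at most 5.
\end{enumerate}
\end{cor}

The first subsection shows how a suitably shaped minimum FAS yields a good triple. The second describes minimum FASs with few transit vertices, and the third modifies such an FAS into the required shape.

Throughout this section, $D$ is an orgraph with an admissible partition $(X,Y)$. The partition $(Y,X)$ is admissible for the converse of $D$. We therefore give most definitions and statements for $X$ only. Their versions for $Y$ are obtained by passing to the converse, and we use them freely.

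\subsection{Preliminary Results}

Let $S(v)$ be the set of arcs entering $v$ if $v\in X$, and the set of arcs leaving $v$ if $v\in Y$. Thus $|S(v)|\le 2$. To {\em switch} an FAS at $v$ is to replace all its arcs incident with $v$ by $S(v)$. The result is again an FAS. Ai, Gutin, Liu, Yeo and Zhou \cite[Section 3.1]{ALGYZ} use this operation, and part (a) below, for orgraphs with $\Delta\le 5$.

\begin{lemma}\label{lem:switch}
Let $F$ be a minimum FAS of $D$ and let $v\in V(D)$.
\begin{enumerate}[label=(\alph*)]
\item We have $d_F(v)\le 2$. If $d_F(v)=2$, then $|S(v)|=2$ and switching $F$ at $v$ gives a minimum FAS.
\item If an arc of $S(v)\setminus F$ joins $v$ and $u$, then $d_F(u)\le 1$ or $d_F(v)\le 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Switching at $v$ changes the size by $|S(v)|-d_F(v)$, which proves (a). If (b) fails, then switching at $v$ gives a minimum FAS with three arcs incident with $u$, contrary to (a).
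\end{proof}

Consequently, every component of a minimum FAS $F$ is a circuit or an undirected path, possibly a single vertex. A {\em pivot} of $F$ is a vertex $v\in X$ with $d^+_F(v)=2$ or a vertex $v\in Y$ with $d^-_F(v)=2$. The next lemma rests on the standard fact that the reachability order of an oriented path has dimension at most two (see \cite{Tro} for dimension theory).

\begin{lemma}\label{lem:triple}
Let $F$ be a minimum FAS of $D$. If no cycle is heavy for $F$ and every circuit of $F$ contains a pivot, then $D$ has a good triple in which the backward arcs of the third ordering are those of $F$.
\end{lemma}

\begin{proof}
For each component $Q$ of $F$ we find orderings $\alpha_Q,\beta_Q$ of $V(Q)$ such that the arcs of $Q$ are forward in both, and every other arc of $D[V(Q)]$ is forward in at least one.

Suppose that $Q$ is an undirected path $v_1\dots v_n$. Obtain $\alpha_Q$ from $v_1\dots v_n$ by reversing each maximal segment whose arcs all point towards $v_1$. Obtain $\beta_Q$ from $v_n\dots v_1$ by reversing each maximal segment whose arcs all point towards $v_n$. Then $a$ precedes $b$ in both orderings if and only if $Q$ contains a directed path from $a$ to $b$. So the arcs of $Q$ are forward in both, and any other arc that is backward in both would lie on a heavy cycle.

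Suppose that $Q$ is a circuit. By symmetry, we may assume that it has a pivot $v\in X$. By Lemma~\ref{lem:switch}(b), no arc of $D[V(Q)]$ enters $v$. So it suffices to order the undirected path $Q-v$ as above and to put $v$ first in both orderings.

Now let $Q_1,\dots,Q_m$ be all components of $F$, and put
\[
\sigma_1=\alpha_{Q_1}\alpha_{Q_2}\dots\alpha_{Q_m},\qquad \sigma_2=\beta_{Q_m}\beta_{Q_{m-1}}\dots\beta_{Q_1}.
\]
Let $\sigma_3$ be an acyclic ordering of $D-F$. As $F$ is minimum, its arcs are precisely the backward arcs of $\sigma_3$, and they are forward in $\sigma_1$ and $\sigma_2$. Every other arc, whether inside a component or between two, is forward in $\sigma_1$ or $\sigma_2$.
\end{proof}

Circuits consisting of arcs from $Y$ to $X$ contain no pivot. They can be removed by induction.

\begin{lemma}\label{lem:crown}
Let $Q$ be a circuit of the set of arcs from $Y$ to $X$. If $D-V(Q)$ has a good triple, then so has $D$.
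\end{lemma}

\begin{proof}
Let the arcs of $Q$ be $y_ix_i$ and $y_{i+1}x_i$ for $1\le i\le m$, where $m\geq 2$ and $y_{m+1}=y_1$. By \ref{A1}, no further arc enters any $x_i$ or leaves any $y_i$. Given a good triple $(\pi_1,\pi_2,\pi_3)$ of $D-V(Q)$, let
\begin{align*}
\sigma_1&=\pi_1\ y_1\ (y_2x_1)(y_3x_2)\dots(y_mx_{m-1})\ x_m,\\
\sigma_2&=(y_mx_m)(y_{m-1}x_{m-1})\dots(y_2x_2)\ x_1\ \pi_2\ y_1,\\
\sigma_3&=x_2\dots x_{m-1}\ y_1x_1x_m\ \pi_3\ y_2\dots y_m.
\end{align*}
Let $j\ge 2$ and $z\notin V(Q)$. Arcs $y_jx_j$, $y_jx_{j-1}$ and $zy_1$ are forward in $\sigma_1$ and $\sigma_2$. Arcs $y_1x_1$, $y_1x_m$ and $zy_j$ are forward in $\sigma_1$ and $\sigma_3$. Arcs $x_iz$ and $x_iy_1$ are forward in $\sigma_2$ and $\sigma_3$; for the latter, $i\notin\{1,m\}$ because $D$ is an orgraph. Finally, an arc $x_iy_j$ has $j\notin\{i,i+1\}$. It is forward in $\sigma_3$, and also in $\sigma_1$ if $j\ge i+2$ and in $\sigma_2$ if $j<i$. This covers all arcs incident with $V(Q)$.
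\end{proof}

\subsection{Optimal feedback arc sets}

A minimum FAS is {\em optimal} if it has as few transit vertices as possible and, subject to this, contains as many arcs from $Y$ to $X$ as possible. This notion is preserved by passing to the converse. By Lemma~\ref{lem:switch}(a), a vertex that loses an arc of a minimum FAS and gains none is not a transit vertex afterwards.

\begin{lemma}\label{lem:ring}
Let $F$ be optimal, let $v\in X$ be a transit vertex of $F$, and let $e$ be the arc of $F$ leaving $v$. Then $e$ lies on a cycle $K$ of $D[X]$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Each vertex of $K$ is incident with exactly one arc of $F-e$, and this arc enters it from a vertex outside $K$.
\item The set $F-e+e'$ is optimal for every arc $e'$ of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $G=F-e$, $v_0=v$ and $e_0=e$. Suppose that $e_j\notin G$, that $G+e_j$ is optimal, and that the tail $v_j$ of $e_j$ is a transit vertex of $G+e_j$ lying in $X$. Then exactly one arc of $G$ is incident with $v_j$, and it enters $v_j$. By Lemma~\ref{lem:switch}(a), a second arc $e_{j+1}=v_{j+1}v_j\notin G$ enters $v_j$, and $G+e_{j+1}$ is a minimum FAS.

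In this exchange $v_j$ ceases to be a transit vertex, and only $v_{j+1}$ can become one. By optimality it does. Since $e_j$ is not an arc from $Y$ to $X$, optimality also shows that $e_{j+1}$ is not, so $v_{j+1}\in X$. Thus $G+e_{j+1}$ is optimal and the process continues indefinitely.

The arcs $e_1,e_2,\dots$ contain a cycle $K$ of $D-G$, and $K$ contains $e$ because $G+e$ is an FAS. Every arc of $K$ is some $e_j$ and every vertex of $K$ is some $v_j$. This gives (b). It also gives (a), since no arc of $G$ leaves a vertex of $K$.
\end{proof}

For the rest of this subsection, fix an optimal FAS $F$. The cycles that Lemma~\ref{lem:ring} provides for its transit vertices, in $X$ and in $Y$, are called {\em rings}. Let $F_0$ be obtained from $F$ by deleting the arcs that lie on rings.

For a vertex $u$ on a ring in $X$, let $u^+$ and $u^-$ be its successor and predecessor on the ring, and put $e(u)=uu^+$. The {\em mate} $m(u)$ is the in-neighbor of $u$ outside its ring. According to our convention, directions are reversed for a vertex $w$ on a ring in $Y$: there $e(w)=w^+w$ is the ring arc entering $w$, and $m(w)$ is an out-neighbor of $w$.

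\begin{lemma}\label{lem:structure}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item The rings are pairwise vertex-disjoint. A ring vertex is incident with exactly one arc of $F_0$, which joins it to its mate. The set $F_0$ has no transit vertex.
\item The cycles of $D-F_0$ are precisely the rings.
\item If $U$ consists of one vertex from each ring, then $F_U=F_0\cup\{e(u):u\in U\}$ is optimal, and its set of transit vertices is $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the rings $K,K'$ of two distinct transit vertices $v,v'\in X$ meet. By Lemma~\ref{lem:ring}(a), $v'\notin V(K)$, so $K'$ enters some vertex $u$ of $K$ from outside $K$. The arc used is $m(u)u\in F$. The only arc of $F$ on $K'$ leaves $v'$, so $m(u)=v'$. Both $u$ and $v'$ are transit vertices of the optimal FAS $F-e(v)+e(u)$. Switching this FAS at $v'$ destroys both of these transit vertices and creates at most one, a contradiction. So the rings are disjoint, and the rest of (a) follows from Lemma~\ref{lem:ring}(a).

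Every cycle of $D-F_0$ contains an arc of $F\setminus F_0$ and so meets a ring. In $D-F_0$, the only arc entering a vertex of a ring in $X$ is the ring arc, and symmetrically for $Y$. This proves (b). Hence $F_U$ is an FAS. By (a), its transit vertices are those of $U$. It therefore has the same size, the same number of transit vertices and the same arcs from $Y$ to $X$ as $F$, which proves (c).
\end{proof}

A vertex $u$ on a ring in $X$ is {\em blocked} if $u^+m(u)\in A(D)$. In that case, putting $u$ into $U$ makes the 3-cycle through $m(u),u,u^+$ heavy for $F_U$.

\begin{lemma}\label{lem:blocked}
Let $u$ be a vertex on a ring in $X$.
\begin{enumerate}[label=(\alph*)]
\item If $u$ is blocked, then $m(u)\in Y$, $d(u)\le 5$ and $d(u^+)\le 5$.
\item Suppose that $d(u)\le 5$ and that $u$ has an out-neighbor $t\in Y$ that lies on a ring or satisfies $d^+_{F_0}(t)=2$. Then $m(u)$ lies on no ring.
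\end{enumerate}
\end{lemma}

\begin{proof}
Write $w=m(u)$.

(a) By \ref{A2}, it suffices to show that $w\in Y$. Suppose that $w\in X$, and choose $U$ with $u\in U$. Both arcs entering $u^+$ are in $F_U$, so $u^+w\in S(w)\setminus F_U$. By Lemma~\ref{lem:switch}(b), $wu$ is the only arc of $F_U$ incident with $w$. Let
\[
F'=(F_U-wu)\cup(S(w)-u^+w).
\]
A cycle of $D-F'$ would use $wu$ and hence $u^+w$, but no arc of $D-F'$ enters $u^+$. So $F'$ is an FAS. As $F_U$ is minimum, $F'=F_U-wu+xw$ for some $x$, and $d_{F'}(w)=1$.

Now $u$ is not a transit vertex of $F'$, and only $x$ can have become one. As in the proof of Lemma~\ref{lem:ring}, it follows that $x$ is a transit vertex of $F'$, that $x\in X$, and that $F'$ is optimal. Lemma~\ref{lem:ring}, applied to $F'$ and $x$, shows that $w$ is incident with an arc of $F'-xw$. This contradicts $d_{F'}(w)=1$.

(b) Suppose that $w$ lies on a ring. Since $wu\in F_0$, this ring is in $Y$. Choose $U$ with $u,w\in U$. Obtain $F'$ from $F_U$ by deleting $wu$ and adding all arcs leaving $u$ except $ut$. As $d^+(u)\le 3$ and $uu^+\in F_U$, at most one arc is added.

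A cycle of $D-F'$ would consist of $wu$, $ut$ and a path from $t$ to $w$ in $D-F_U$, where $t\neq w$. If $d^+_{F_0}(t)=2$, then no such path exists. If $t$ lies on a ring, then the path stays on that ring and ends with $e(w)\in F_U$, which is also impossible. So $F'$ is a minimum FAS. Neither $u$ nor $w$ is a transit vertex of $F'$, and at most one new transit vertex has appeared. This contradicts the optimality of $F_U$.
\end{proof}

\subsection{Main theorem}

We would like to choose $U$ so that Lemma~\ref{lem:triple} applies to $F_U$, but all vertices of a ring may be blocked. We therefore first break as many rings as possible in a different way, which keeps the FAS minimum. We then show that a suitable vertex can be chosen on each of the remaining rings.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $|V(D)|$. Admissibility is inherited by induced subdigraphs, so by Lemma~\ref{lem:crown} we may assume that
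\begin{equation}\label{eq:nocrown}
\text{the arcs from $Y$ to $X$ contain no circuit.}
\end{equation}
Fix an optimal FAS, with its rings and the set $F_0$.

Let $u$ lie on a ring in $X$. A pair $(u,t)$ is an {\em opening} if
\begin{itemize}
\item $d(u)\le 5$ and $m(u)$ lies on no ring;
\item $t\in Y$ is an out-neighbor of $u$, and $t=m(u^-)$ if $u^-$ is blocked.
\end{itemize}
The opening {\em deletes} the arc $m(u)u\in F_0$ and {\em adds} all arcs leaving $u$ except $ut$. The added arcs are $e(u)$ and at most one other, and they are not in $F_0$. Openings on rings in $Y$ are defined symmetrically.

Given a family of openings on distinct rings, call these rings and the vertices $u$ {\em opened}. Let $G$ be obtained from $F_0$ by making all the deletions and additions. The family is {\em valid} if every cycle of $D-G$ is an unopened ring. The empty family is valid by Lemma~\ref{lem:structure}(b). Fix a maximal valid family with its set $G$, and put $F_1=G\cap F_0$.

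Mates of opened vertices lie on no ring, so the definitions give the following facts.
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} Every ring vertex that is not opened is joined to its mate by an arc of $F_1$.
\item\label{O2} No arc of $G$ enters an opened vertex of $X$.
\item\label{O3} If $t$ lies on a ring in $Y$ and is not opened, then every path of $D-G$ starting at $t$ stays on that ring.
\end{enumerate}
For \ref{O3}, note that by \ref{O1} the path can leave the ring only at an opened vertex $w$, and that the ring arc $e(w)$ entering $w$ is in $G$.

\claim{A} If $(u,t)$ is an opening on an unopened ring in $X$, then $D-G$ has a path from $t$ to $m(u)$.

\begin{cproof}{A}
Add $(u,t)$ to the family, and let $G'$ be the resulting set. By maximality, $D-G'$ has a cycle that is not one of the rings still unopened. It is not the ring of $u$ either, as $e(u)\in G'$. So it is not a cycle of $D-G$, and it must use $m(u)u$. It continues with $ut$ and then with the required path.
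\end{cproof}

\claim{B} If $u$ is a blocked vertex on an unopened ring, then $m(u)$ lies on no ring and $d_{F_1}(m(u))=1$.

\begin{cproof}{B}
We may assume that $u\in X$. Put $t=m(u)$. By Lemma~\ref{lem:blocked}(a), $t\in Y$ and $d(u^+)\le 5$. The vertex $t$ is an out-neighbor of $u^+$, so $t\ne m(u^+)$. As $tu\in F_1$ and $F_0$ has no transit vertex, no arc of $F_1$ enters $t$. Hence, if the claim fails, then $t$ lies on a ring or $d^+_{F_1}(t)=2$.

In both cases, Lemma~\ref{lem:blocked}(b) shows that $m(u^+)$ lies on no ring, so $(u^+,t)$ is an opening. By Claim~A, $D-G$ has a path from $t$ to $m(u^+)$. If $t$ lies on a ring, then $t$ is not opened, because its mate $u$ lies on a ring, and the path contradicts \ref{O3}. If $d^+_{F_1}(t)=2$, then no arc of $D-G$ leaves $t$, again a contradiction.
\end{cproof}

\claim{C} Every unopened ring has a vertex that is not blocked.

\begin{cproof}{C}
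Suppose that all vertices of an unopened ring $K$ in $X$ are blocked. By Lemma~\ref{lem:blocked}(a) and Claim~B, $(u^+,m(u))$ is an opening for every $u\in V(K)$. By Claim~A, $D-G$ has a path from $m(u)$ to $m(u^+)\ne m(u)$ for every $u\in V(K)$. These paths form a closed walk, so each $m(u)$ lies on a cycle of $D-G$. Such a cycle is a ring, contrary to Claim~B.
\end{cproof}

Call an unopened ring {\em mixed} if it has a blocked vertex, and {\em clean} otherwise. We {\em select} one vertex on each unopened ring. On a mixed ring, we use Claim~C to select a vertex $u$ such that $u$ is not blocked and $u^+$ is blocked.

\claim{D} If $u$ is selected on a mixed ring in $X$, then $u^+$ has no out-neighbor on an unopened ring in $Y$.

\begin{cproof}{D}
Let $t$ be such an out-neighbor. Since $u^+$ is blocked, $d(u^+)\le 5$ by Lemma~\ref{lem:blocked}(a), and $m(u^+)$ lies on no ring by Claim~B. Since $u$ is not blocked, $(u^+,t)$ is an opening. Now Claim~A contradicts \ref{O3}.
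\end{cproof}

Each vertex of a clean ring is incident with exactly one arc of $F_1$, so it is an end of a component of $F_1$ that is an undirected path. Two vertices on clean rings are {\em linked} if they are the two ends of such a path.

\claim{E} One vertex can be selected on each clean ring so that
\begin{enumerate}[label=(\roman*)]
\item no two selected vertices are linked, and
\item there are no selected vertices $u_1,\dots,u_q$, $q\ge 1$, such that $u_i$ is linked to $u_{i+1}^+$ for all $i$ (indices modulo $q$).
\end{enumerate}

\begin{cproof}{E}
Let $\Gamma$ be the multigraph whose vertices are the clean rings, with one edge, possibly a loop, for each linked pair. We treat each component of $\Gamma$ separately. If one of its rings has a vertex that is linked to no vertex, select this vertex and call that ring the {\em root}.

Otherwise the component has minimum degree at least 3, so it contains a cycle $K_1\dots K_p$ with $p\ge 1$. Let $a_i\in V(K_i)$ be linked to $b_{i+1}\in V(K_{i+1})$ along this cycle; then $a_i\ne b_i$. As $K_1$ has at least three vertices, we cannot have both $b_1=a_1^+$ and $a_1=b_1^+$. Reversing the cycle of $\Gamma$ if necessary, we may assume that $b_1\ne a_1^+$. Select $a_1,\dots,a_p$ and call $K_1,\dots,K_p$ the {\em roots}.

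On every other ring, select a vertex that is linked to a vertex of a ring closer in $\Gamma$ to the set of roots. Then (i) holds. A sequence as in (ii) can never move closer to the roots, so it would have to run through $a_1,\dots,a_p$. This would give $b_1=a_1^+$, which we excluded.
\end{cproof}

Select vertices on the clean rings as in Claim~E. Call $e(u)$ a {\em selected arc} if $u$ is selected, and let $F^*$ consist of $G$ and the selected arcs. Then $F^*$ is an FAS, by validity. Each ring accounts for a net increase of at most one arc over $F_0$, so $F^*$ is a minimum FAS. Each of its arcs is in $F_1$, is an added arc, or is a selected arc. Fact \ref{O2} remains true for $F^*$. We now verify the hypotheses of Lemma~\ref{lem:triple}.

\claim{F} Every circuit $Q$ of $F^*$ contains a pivot.

\begin{cproof}{F}
If $Q$ contains an added arc, then it contains an opened vertex, which is a pivot by \ref{O2}. If all arcs of $Q$ are in $F_1$, then $Q$ has no transit vertex. By \eqref{eq:nocrown}, one of its arcs has its tail in $X$ or its head in $Y$, and that vertex is a pivot.

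It remains to exclude the case where $Q$ consists of $q\ge 1$ selected arcs and $q$ undirected paths of $F_1$. If $e(u)$ is on $Q$, then so is the arc joining $u^+$ and $m(u^+)$. If the ring of $u$ were mixed, then by Claim~B the circuit could not continue from $m(u^+)$. So all $q$ selected arcs lie on clean rings, and the ends of each of the $q$ paths are linked. By Claim~E(i), the $q$ selected vertices are ends of different paths. Hence each path joins a selected vertex to $u^+$ for some selected $u$. This contradicts Claim~E(ii).
\end{cproof}

\claim{G} No cycle is heavy for $F^*$.

\begin{cproof}{G}
Suppose that $C$ is heavy. Its arcs in $F^*$ form a path $P$ with at least two arcs.

\smallskip\noindent{\bf Case 1}: $P$ contains an added arc. By symmetry, assume that it was added by an opening $(u,t)$ with $u\in X$. By \ref{O2}, $P$ starts at $u$, and so it ends at $m(u)$ or at $u^-$. An opened vertex of $X$ can only be the first vertex of $P$. An opened vertex of $Y$ can only be the last, and neither $m(u)$ nor $u^-$ is such a vertex. So the first arc of $P$ is its only added arc.

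No arc of $F_0$ enters $m(u)$, and $m(u)$ lies on no ring, so $P$ does not end at $m(u)$. Thus it ends at $u^-$, and its last arc is $wu^-$, where $w=m(u^-)$. Consider the arc of $P$ entering $w$. It is not in $F_0$, as $F_0$ has no transit vertex. If it is the first arc $uw$, then $u^-$ is blocked and $t=w$, although $ut$ was not added. So it is a selected arc. Then $w$ lies on a ring, which is in $Y$ because $wu^-\in F_0$, and the arc is $e(w)=w^+w$. Two arcs of $F^*$ leave $w^+$, so $P$ starts at $w^+\in Y$. This contradicts $u\in X$.

\smallskip\noindent{\bf Case 2}: $P$ contains no added arc. By Lemma~\ref{lem:structure}(c), all inner vertices of $P$ are selected. By symmetry, assume that one of them, $u$, is in $X$. Then $P$ contains the path $wuu^+$, where $w=m(u)$. It ends at $u^+$, since two arcs of $F^*$ enter $u^+$. No selected vertex is blocked, so $P$ does not start at $w$. Hence $w$ is selected on a ring in $Y$, we have $P=w^+wuu^+$, and $u^+w^+\in A(D)$. By Claim~D and its version for $Y$, the rings of $u$ and $w$ are both clean. But then $u$ and $w$ are linked, contrary to Claim~E(i).
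\end{cproof}

By Claims F and G, Lemma~\ref{lem:triple} applies to $F^*$ and gives a good triple of $D$.
\end{proof}

\begin{remark}
If $\Delta^+(D)\le 2$, we may take $X=\emptyset$. Then \eqref{eq:nocrown} holds automatically and no induction is needed. So in this case one of the three parts can be chosen to be a minimum FAS of $D$.
\end{remark}

\section{Orgraphs with $\dmin(D)=3$ and $\fasd(D)=2$}\label{sec:upper}

Small orgraphs with $\fasd(D)=2$ are known; see \cite{GLYZ} and, in the language of voting, \cite{EHW,ST}. For completeness, we give one whose in- and out-degrees show that Corollary~\ref{cor:main}(a) is best possible.

\begin{prop}\label{prop:small}
There is an orgraph $D$ with $\Delta^+(D)=\Delta^-(D)=3$ and $\fasd(D)=2$.
\end{prop}

\begin{proof}
Let $D$, on the vertices $v_0,\dots,v_4,p,q,r,s$, be the union of the 4-cycle $(p,v_2,q,v_1)$ and the following fourteen 3-cycles (indices modulo 5):
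\begin{gather*}
(v_i,v_{i+2},v_{i+4})\ \text{ for } 0\le i\le 4,\\
(v_0,v_1,p),\ (v_1,v_2,q),\ (v_2,v_3,p),\ (v_3,v_4,r),\ (v_4,v_0,s),\\
(p,v_0,s),\ (s,v_4,r),\ (r,v_3,p),\ (p,r,s).
\end{gather*}
Then $D$ is an orgraph with 23 arcs and $\Delta^+(D)=\Delta^-(D)=3$. Each arc lies on exactly two of the 15 listed cycles. So every FAS has at least 8 arcs, and $3\cdot 8>23$.
\end{proof}

We next show that large girth does not help when $\dmin(D)=3$.

\begin{thm}\label{thm:girth}
For every $g\ge 3$ there is a bipartite orgraph $D$ with $g(D)\ge g$, $\dmin(D)\le 3$ and $\fasd(D)=2$.
\end{thm}

Together with Corollary~\ref{cor:main}(b), this determines the threshold for every $g\ge 4$.

\begin{cor}
Let $g\ge 4$. All orgraphs with $g(D)\ge g$ and $\dmin(D)\le k$ satisfy $\fasd(D)\ge 3$ if and only if $k\le 2$.
\end{cor}

The proof combines the deletion method of Erd\H{o}s \cite{Erd} with a counting argument in the spirit of Wood's proof \cite{Wood} that graphs of bounded degree have unbounded queue number. We take three random perfect matchings from a set $Y$ to a set $X$, and a linear number of random arcs from $X$ to $Y$. The latter force every good triple to describe the matchings too economically.

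Let $X$ and $Y$ be disjoint sets of size $N$, and write $[L]=\{1,\dots,L\}$. A {\em label} is a partial map from $[3]$ to $[L]$. An assignment $v\mapsto\varphi_v$ of labels to $X\cup Y$ is {\em balanced} if, for all $i\in[3]$ and $s\in[L]$, at most $2N/L$ vertices $v$ have $\varphi_v(i)=s$. Vertices $x$ and $y$ {\em agree} if $\varphi_x(i)$ and $\varphi_y(i)$ are defined and equal for some $i$.

\begin{lemma}\label{lem:matchings}
For every $C\ge 1$ there is an integer $L$ such that, for all large $N$, there are bijections $f_1,f_2,f_3:Y\to X$ with the following property. For every balanced assignment that uses at most $CL$ different labels, $y$ agrees with $f_k(y)$ for fewer than $5N/2$ pairs $(y,k)\in Y\times[3]$.
\end{lemma}

\begin{proof}
Choose $L>64C^4(6\mathrm{e})^5$, and choose the bijections independently and uniformly at random. There are $(L+1)^3$ labels, so at most $2^{(L+1)^3}(CL)^{2N}$ assignments have to be considered. Fix one of them.

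Each $y\in Y$ agrees with at most $6N/L$ vertices of $X$. Also, $N(N-1)\cdots(N-m+1)\ge (N!)^{m/N}\ge (N/\mathrm{e})^m$ for $m\le N$. So the probability that $m$ given vertices all agree with their images under $f_k$ is at most $(6\mathrm{e}/L)^m$. There are $2^{3N}$ sets of pairs $(y,k)$, so the probability that the property fails is at most
\[
2^{(L+1)^3}(CL)^{2N}\,2^{3N}\left(\frac{6\mathrm{e}}{L}\right)^{5N/2}
=2^{(L+1)^3}\left(\frac{8C^2(6\mathrm{e})^{5/2}}{\sqrt L}\right)^{N}.
\]
This is less than 1 for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Put $M=1000$ and $C=15M^2$. Take $L$ from Lemma~\ref{lem:matchings}, and put $\delta=1/(100L^3)$ and $c=2/\delta^2$. Let $N$ be a large multiple of $L$, and let $f_1,f_2,f_3$ be as in the lemma.

Form a digraph on $X\cup Y$ by taking all arcs $yf_k(y)$, and by including each possible arc from $X$ to $Y$ independently with probability $c/N$. With probability at least $1-4^N\mathrm{e}^{-c\delta^2N}=1-o(1)$,
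\begin{equation}\label{eq:dense}
\text{there is an arc from $S$ to $T$ whenever $S\subseteq X$, $T\subseteq Y$ and $|S|,|T|\ge\delta N$.}
\end{equation}
A cycle of length $2\ell$ is determined by the sequence of its $\ell$ arcs from $Y$ to $X$. So the expected number of cycles of length less than $g$, including 2-cycles, is at most $\sum_{\ell<g}(3c)^\ell$, which does not depend on $N$. Hence some outcome satisfies \eqref{eq:dense} and has at most $N/100$ such cycles. Delete a vertex from each of them, and call the result $D$. It is a bipartite orgraph with $g(D)\ge g$. Its vertices in $X$ have in-degree at most 3, and those in $Y$ have out-degree at most 3.

Suppose that $D$ has a good triple $(\sigma_1,\sigma_2,\sigma_3)$. Append the deleted vertices to each $\sigma_i$, and cut it into $L$ consecutive blocks of size $2N/L$. Let $p_i(v)\in[L]$ be the index of the block containing $v$, and let $p(v)=(p_1(v),p_2(v),p_3(v))$. A vertex $v$ of $D$ is {\em typical} if at least $\delta N$ vertices of $D$ on the same side as $v$ have the vector $p(v)$. All but at most $N/100+2L^3\delta N=0.03N$ vertices of $X\cup Y$ are typical.

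\claim{A} If $x\in X$ and $y\in Y$ are typical, then $p_i(y)<p_i(x)$ for at most one $i$.

\begin{cproof}{A}
By \eqref{eq:dense}, $D$ has an arc $x'y'$ with $p(x')=p(x)$ and $p(y')=p(y)$. This arc is backward in $\sigma_i$ whenever $p_i(y)<p_i(x)$.
\end{cproof}

For each arc $yx$ of $D$ from $Y$ to $X$ with typical ends, choose two indices $i,j$ such that it is forward in $\sigma_i$ and $\sigma_j$. Call $\{i,j\}$ its {\em type}. Then $p_i(y)\le p_i(x)$ and $p_j(y)\le p_j(x)$, and by Claim~A at least one of these is an equality. For $Z\in\{X,Y\}$ and an ordered pair $(i,j)$ of distinct indices, let
\[
R(Z,i,j)=\{(p_i(v),p_j(v)):\ v\in Z \text{ is an end of an arc of type }\{i,j\}\}.
\]

\claim{B} We have $|R(Z,i,j)|<2L$.

\begin{cproof}{B}
Let $Z=X$; the other case is symmetric. Suppose that the element of $R(X,i,j)$ given by $x$ is smaller in both coordinates than the one given by $x'$. If $yx$ is an arc of type $\{i,j\}$, then $y$ and $x'$ contradict Claim~A. So distinct elements $(a,b)$ of $R(X,i,j)$ have distinct differences $a-b$, and there are only $2L-1$ possible differences.
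\end{cproof}

A vertex $v\in Z$ is {\em crowded} if, for some $(i,j)$, more than $M$ elements of $R(Z,i,j)$ have first coordinate $p_i(v)$. By Claim~B, there are at most $12\cdot(2L/M)\cdot(2N/L)=0.048N$ crowded vertices. Call an arc from $Y$ to $X$ {\em regular} if both its ends are typical and not crowded. Then $yf_k(y)$ is a regular arc for at least $3N-3\cdot 0.078N>5N/2$ pairs $(y,k)$.

Let $\varphi_v$ be the restriction of $i\mapsto p_i(v)$ to the union of the types of the regular arcs at $v$. This assignment is balanced, and the ends of every regular arc agree.

To specify a nonempty label $\varphi_v$, choose the side of $v$ (2 ways), the set of types of the regular arcs at $v$ (7 ways), and the value at the least index of their union ($L$ ways). Any two types share an index and $v$ is not crowded, so each of the at most two remaining values can then be chosen in at most $M$ ways. Hence at most $1+14M^2L\le CL$ labels are used. This contradicts Lemma~\ref{lem:matchings}. So $D$ has no good triple, and $\fasd(D)=2$.
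\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that three disjoint feedback arc sets exist under one-sided degree conditions that allow unbounded degrees. The threshold is exactly 2 for the maximum out-degree, and also for $\dmin$ whenever the prescribed directed girth is at least 4. In particular, every orgraph with $\Delta^+(D)\le 2$ and $g(D)=3$, planar or not, satisfies the equality $\fasd(D)=g(D)$ of Woodall's conjecture.

For $\dmin$ and directed girth 3, our result is not complete. We have neither proved nor disproved the following statement.

\begin{conj}
Every orgraph $D$ with $\dmin(D)\le 2$ satisfies $\fasd(D)\ge 3$.
\end{conj}

Condition \ref{A2} enters our proof only through Lemma~\ref{lem:blocked}(a), where it ensures that rings with blocked vertices can be opened without enlarging the FAS.

The orgraphs in Theorem~\ref{thm:girth} are built to have vertices of large in-degree as well as vertices of large out-degree, while the orgraph in Proposition~\ref{prop:small} has many 3-cycles. This suggests a further question.

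\begin{problem}
Is there a $g$ such that $\fasd(D)\ge 3$ for every orgraph $D$ with $g(D)\ge g$ and $\Delta^+(D)\le 3$? Is there such a $g$ for orgraphs with $\Delta(D)\le 6$?
\end{problem}

\end{document}
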